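\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\euler}{\gamma_{\mathrm E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cyc}{cyc}
\renewcommand{\qedsymbol}{$\blacksquare$}

\title[Faces of random embeddings]{The number of faces in a random embedding \\ of a dense graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the asymptotic distribution of the number of faces in a random orientable embedding of any connected graph whose minimum degree is linear in its order. The mean is $\ln(\prod_v d_v/\tau)+O(1)$, where the $d_v$ are the degrees and $\tau$ is the number of spanning trees, and the distribution is asymptotically normal. Allowing twisted edges halves the mean. This proves a conjecture of Mauk and Stahl from 1996 and two conjectures of Campion Loth, Halasz, Masa\v{r}\'ik, Mohar and \v{S}\'amal. Normality is deduced from joint factorial moments whose order grows with the graph. As applications we give a local limit theorem for the genus and the constant term of the average genus of the complete graph.
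\end{abstract}

\maketitle

\section{Introduction}
A cyclic ordering of the edges at each vertex of a connected graph $G$ determines a cellular embedding of $G$ in an orientable surface. When the orderings are independent and uniform, the number $F$ of faces is a random variable, and by Euler's formula its law is equivalent to the genus distribution of $G$. Following work of Stahl \cite{S1,S2}, Mauk and Stahl \cite{MS} conjectured that the complete graph $K_n$ satisfies
\[
\E F\le 2\ln n+O(1).
\]
Campion Loth, Halasz, Masa\v{r}\'ik, Mohar and \v{S}\'amal \cite{CHMMS} proved that $\frac12\ln n-2<\E F\le(3.65+o(1))\ln n$ for $K_n$, and these are the best bounds known to us. They made two further conjectures. One is that $\E F=\Theta(\ln n)$ for every graph with $n$ vertices and minimum degree $\Omega(n)$. The other is that $\E F\le\ln n+O(1)$ for $K_n$ if each edge is also twisted with probability $1/2$. For an arbitrary simple graph, $\E F$ is at most linear in $n$ \cite{CM}. Limit laws are known for linear families of graphs \cite{ZPC} and for random gluings of polygons, where the graph itself is random \cite{G,CP}. We know of none for $K_n$.

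We prove the three conjectures, and determine the limiting distribution of $F$ for every connected graph of linear minimum degree (Theorems~\ref{t:mean} and~\ref{t:clt}). No regularity or expansion is assumed. The answer is governed by the single parameter
\[
\Lambda=\Lambda(G)=\ln\frac{\prod_v d_v}{\tau(G)},
\]
where $d_v$ is the degree of $v$ and $\tau(G)$ is the number of spanning trees.

The limit law rests on the principle that factorial moments of growing order, known only to leading order, determine asymptotic normality. This is due to Gao and Wormald \cite{GW} in one dimension. In several dimensions it is due to Hitczenko and Wormald \cite{HW} and, independently, Berzunza Ojeda, Holmgren and Janson \cite{BHJ}. We show that conditioning on a typical family of $k$ faces changes the expected number of further faces by only $O(1)$. The $k$th factorial moment is then $(\Lambda+O(1))^k$. For fixed $k$ this does not even identify the variance, but for $k$ of order $\sqrt\Lambda$ it is exactly the information required.

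Some ingredients are borrowed. Random embeddings are exposed a corner at a time in \cite{CHMMS,CM}. The description of the faces at one vertex by a product of two permutations goes back to Stahl, and the character estimate in Lemma~\ref{l:product} follows the method of \cite{G,CP}. The determinant in \eqref{L} below is the familiar total mass of the random walk loop measure \cite{LJ}. What we add is a comparison of faces with random walks that remains valid across bottlenecks and under conditioning on other faces.

Throughout, $G$ is a simple graph with $n$ vertices, $m$ edges and minimum degree at least $cn$, where $c>0$ is fixed and $n$ is large. The letter $C$ denotes constants that depend only on $c$ and may change from line to line. We treat two models together. The value $\beta=1$ refers to the orientable model above. The value $\beta=2$ refers to the \emph{signed} model, in which each edge is also twisted independently with probability $1/2$ (see \cite{MT}). We write $|\gamma|$ for the length of a face $\gamma$, $[x]_k$ for the falling factorial and $\euler$ for Euler's constant. The transition matrix of simple random walk on $G$ is $Q$, with eigenvalues $1=\lambda_1\ge\dots\ge\lambda_n$.

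The mean is treated in Section~\ref{s:first} and the limit law in Section~\ref{s:high}. Section~\ref{s:app} contains the applications.

\section{The first moment}\label{s:first}

\begin{theorem}\label{t:mean}
If $G$ is connected, then
\[
\E F=\Lambda/\beta+O(1),\qquad 2\ln n-O(1)\le\Lambda\le\frac2c\ln n+O(1),
\]
where the implicit constants depend only on $c$.
\end{theorem}

Cayley's formula gives $\Lambda(K_n)=2\ln n+O(1)$, so this contains all three conjectures. Connectedness will be used only in the last step of the proof.

We first describe how faces are traced. For $\beta=1$ a \emph{lane} is a directed edge. For $\beta=2$ we view each edge as a band, label its two sides at random, and let a lane be a side together with a direction. Thus $\beta d_u$ lanes leave the vertex $u$. Let $\varphi(e)$ be the lane that follows $e$ along the boundary of its face. A face $\gamma$ consists of $\beta$ cycles of $\varphi$, each of length $|\gamma|$; for $\beta=2$ these are its two directions. A \emph{corner} at $u$ is a pair $(e,\varphi(e))$ with $e$ entering $u$. For $\beta=2$ it is identified with the same pair traversed backwards.

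\begin{lemma}\label{l:step}
Condition on a set of corners, of which $j\le d_u-2$ are at $u$. Let $e$ be a lane entering $u$ whose corner at $u$ is not in the set. Then $\varphi(e)$ is uniform over the lanes leaving $u$, with $\beta(j+1)$ of them excluded. Each excluded lane lies on the edge of $e$ or on an edge of a known corner at $u$. A lane leaving $u$ that is in no known corner at $u$ is excluded for at most two choices of $e$.
\end{lemma}

\begin{proof}
The known corners join the edges at $u$ into $d_u-j$ chains, and $e$ arrives at an end of one of them. For $\beta=1$ the chains are directed, and all their cyclic orders are equally likely. So $\varphi(e)$ leaves from the start of a uniformly chosen other chain.

For $\beta=2$, record at each end of each edge which side comes first in the cyclic ordering there. The random labels and twists make these bits independent and uniform. Hence the corners at different vertices are independent, and all cyclic orders and orientations of the chains at $u$ are equally likely. So $\varphi(e)$ leaves from a uniformly chosen one of the $2(d_u-j-1)$ ends of the other chains. In both cases the assertions follow.
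\end{proof}

Let $H$ be a family of closed sequences of lanes that can simultaneously be faces. We write $\P_H$ and $\E_H$ for conditioning on the event that they are faces, which is the same as conditioning on their corners. Let $h(u)$ be the number of corners of $H$ at $u$. We call $H$ \emph{light} if $h(u)\le cn/4$ for all $u$. The empty family is light.

Let $H$ be light and let $e=e_0$ be a lane from $x$ to $y$ that is not in $H$. Let $\ell=\ell(e)$ be the length of its face. Put $e_t=\varphi^t(e_0)$, and let $e_t$ run from $X_t$ to $X_{t+1}$, so that $X_0=x$ and $X_1=y$. Let $\cF_t$ be generated by $e_0,\dots,e_{t-1}$. At each time $t$ with $1\le t\le\ell$ we expose $e_t$, and with it a new corner at $X_t$.

Set $\eps=c^2/100$. Call $t$ \emph{active} if $1\le t\le\min(\ell,\eps n^2)$ and no vertex occurs more than $cn/4$ times among $X_1,\dots,X_t$. This event is in $\cF_t$. The active times are $1,\dots,\sigma-1$ for a bounded stopping time $\sigma$. At an active time, the number $j_t$ of known corners at $X_t$ satisfies
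\begin{equation}\label{jt}
j_t+1=h(X_t)+\#\{1\le r\le t:X_r=X_t\}\le cn/2 .
\end{equation}
By Lemma~\ref{l:step}, for every vertex $w$,
\begin{equation}\label{point}
\P_H(X_{t+1}=w\mid\cF_t)\le \frac{2}{cn}\qquad\text{if $t$ is active.}
\end{equation}
The visits to $w$ are therefore dominated by a binomial variable. Such a variable exceeds $K$ with probability at most $2^{-K}$ when $K$ is at least six times its mean. So, for $T\le\eps n^2$ and $12T/(cn)\le K\le cn/4-1$,
\begin{equation}\label{load}
\P_H\big(\text{a vertex occurs more than $K+1$ times in }X_1,\dots,X_{\min(T,\ell)}\big)\le n2^{-K}.
\end{equation}

From now on $s\in[n^{-2},1]$ and $z=1-s$. Summing \eqref{point} over time gives, for $r\ge1$ and any $\cF_r$-measurable vertex $u$,
\begin{equation}\label{visits}
\E_H\Big(\sum_{r\le t<\sigma}z^{t-1}\one\{X_t=u\}\Bigm|\cF_r\Big)\le z^{r-1}\Big(\one\{X_r=u\}+\frac{2}{csn}\Big).
\end{equation}

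We compare the face with a random walk by means of the Green function
\[
g(u)=g_x(u)=\sum_{t\ge0}z^tQ^t(u,x).
\]
Since $Q^t(u,x)\le1/(cn)$ for $t\ge1$, it satisfies
\begin{equation}\label{green}
g-zQg=\one_{\{x\}},\qquad 0\le g\le\one_{\{x\}}+\frac1{csn}.
\end{equation}
For an edge $f=uw$ put
\[
b_x(f)=|g(w)-Qg(u)|+|g(u)-Qg(w)|.
\]
A single $b_x(f)$ can be large, for instance when $f$ is a bridge. The next lemma bounds their sum uniformly in $s$, and takes the place of an expansion hypothesis.

\begin{lemma}\label{l:grad}
For all $x$ and $s$ we have $\sum_fb_x(f)\le Cn$.
\end{lemma}

\begin{proof}
For $f=uw$ write $\nabla f=|g(u)-g(w)|$. Since $d_u|g(u)-Qg(u)|\le\sum_{f\ni u}\nabla f$, we have $\sum_fb_x(f)\le4\sum_f\nabla f$.

List the vertices in non-increasing order of $g$. If $A$ is an initial segment of the list, then by \eqref{green} the sum of $\nabla f$ over the edges leaving $A$ is
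\[
\sum_{u\in A}d_u\big(g(u)-Qg(u)\big)\le\sum_{u\in A}d_u\big(g(u)-zQg(u)\big)\le d_x\le n .
\]
Divide the list into $M\le C$ consecutive blocks of at most $cn/2$ vertices each. If the smallest and largest values in a block are $p$ and $q$, split it into two cells according to whether $g>(p+q)/2$. An edge joining different cells leaves one of at most $2M$ initial segments. So these edges contribute at most $2Mn$ to $\sum_f\nabla f$.

For $u$ in such a block put $\delta(u)=\min(g(u)-p,\,q-g(u))$. At least $cn/2$ edges join $u$ to other blocks, and each has $\nabla f\ge\delta(u)$. Hence $(cn/2)\sum_u\delta(u)\le4Mn$. An edge $f=uw$ inside a cell has $\nabla f\le\delta(u)+\delta(w)$, and each vertex is on at most $cn/2$ such edges. These edges therefore contribute at most $4Mn$.
\end{proof}

Define
\begin{equation}\label{L}
L(s)=-\ln\det(I-zQ)=\sum_{t\ge1}\frac{z^t\tr Q^t}{t},\qquad D(s)=-L'(s)=\sum_{t\ge1}z^{t-1}\tr Q^t .
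\end{equation}
We have $0\le\tr Q^t\le1/c$ for $t\ge1$, and $\tr Q=0$. Also $D(s)=\sum_i\lambda_i/(1-z\lambda_i)$ and $\lambda/(1-z\lambda)\ge\lambda$. It follows that
\begin{equation}\label{D}
\frac1s-1\le D(s)\le\frac1{cs}.
\end{equation}
The counterpart of $D(s)$ for faces is
\[
\Phi_H(s)=\E_H\sum_{\gamma\notin H}|\gamma|z^{|\gamma|-1}=\frac1\beta\sum_{e\notin H}\E_Hz^{\ell(e)-1}.
\]
Give each edge the weight $\omega_s(f)=n^{-2}(1+\sum_xb_x(f))$, and let $\omega_s(H)$ be the total weight of the edges used by $H$. By Lemma~\ref{l:grad},
\begin{equation}\label{mass}
\sum_f\omega_s(f)\le C.
\end{equation}

\begin{lemma}\label{l:key}
Let $H$ be light and $n^{-2}\le s\le1$. Then every lane $e$ not in $H$ satisfies
\begin{equation}\label{crude}
\E_Hz^{\ell(e)-1}\le\frac{C}{sn^2},
\end{equation}
and
\begin{equation}\label{key}
|\beta\Phi_H(s)-D(s)|\le C\Big(1+\frac1{(sn)^2}+\frac{\omega_s(H)}s\Big).
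\end{equation}
\end{lemma}

\begin{proof}
Put $R=1+1/(sn)$. For a lane $e$ from $x$ to $y$ that is not in $H$, let
\[
V=V(e)=\sum_{1\le t<\sigma}z^{t-1}\one\{X_t=x\}.
\]
Since $X_1\ne x$, \eqref{visits} gives $\E_HV\le C/(sn)$.

If $\sigma\le\ell$, then either $\sigma>\eps n^2$ or some vertex has occurred more than $cn/4$ times. By \eqref{load} and the inequality $\exp(-a)\le2/a^2$,
\begin{equation}\label{late}
\E_H\big(z^{\sigma-1}\one\{\sigma\le\ell\}\big)\le z^{\lfloor\eps n^2\rfloor}+n2^{1-cn/4}\le\frac C{(sn^2)^2}.
\end{equation}
Otherwise the face closes at an active time $t$ with $X_t=x$. At any such time the conditional probability that $e_t=e_0$ is at most $2/(cn)$. As $sn^2\ge1$, we get
\begin{equation}\label{stop}
\E_Hz^{\min(\sigma,\ell)-1}\le\frac2{cn}\E_HV+\frac C{(sn^2)^2}\le\frac C{sn^2},
\end{equation}
which implies \eqref{crude}.

To prove \eqref{key}, we first compare closing the face with returning to $x$. At an active time $t$ with $X_t=x$, the conditional probability that $e_t=e_0$ is
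\[
\frac1{\beta(d_x-j_t-1)}=\frac1{\beta d_x}+O\Big(\frac{j_t+1}{n^2}\Big),
\]
unless $e_0$ is excluded, in which case it is $0$. By \eqref{jt}, and \eqref{visits} applied at each visit to $x$,
\[
\E_H\sum_{1\le t<\sigma}z^{t-1}\one\{X_t=x\}(j_t+1)\le\big(h(x)+CR\big)\E_HV\le C\Big(\frac{h(x)}{sn}+R^2\Big).
\]

Suppose next that $t\ge3$ is active, $X_t=x$ and $e_0$ is excluded. If $X_{t-2}\ne x$, then the corners known at $x$ at time $t$ were already known at time $t-2$. By the last assertion of Lemma~\ref{l:step}, either $X_{t-2}=x$, or $X_{t-1}$ is one of at most two vertices determined by $\cF_{t-2}$. Two applications of \eqref{point} show that this situation has probability at most $C/n^2$. For $t=2$ the probability that $X_t=x$ is at most $C/n$. So exclusions change the expectation of $z^{\ell-1}$ by at most $(C/n)(1/n+1/(sn^2))=CR/n^2$.

We now add \eqref{late} and sum over the at most $2n$ lanes leaving each vertex. The total length $\sum_xh(x)$ of $H$ is at most $2n^2\omega_s(H)$, so
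\begin{equation}\label{close}
\sum_{e\notin H}\Big|\E_Hz^{\ell(e)-1}-\frac{\E_HV(e)}{\beta d_x}\Big|\le C\Big(R^2+\frac{\omega_s(H)}s\Big).
\end{equation}

It remains to compare $\E_HV$ with $g(y)$. By \eqref{green} and telescoping,
\begin{equation}\label{tele}
V=g(y)-z^{\sigma-1}g(X_\sigma)+\sum_{1\le t<\sigma}z^t\big(g(X_{t+1})-Qg(X_t)\big).
\end{equation}
By \eqref{green} and \eqref{stop}, the second term has expectation $O(R/(sn^2))=O(R^2/n)$.

The values of $g-Qg(u)$ at the heads of all the lanes leaving $u$ sum to zero. Thus only the excluded lanes produce a drift. By Lemma~\ref{l:step}, at an active time $t$,
\[
\big|\E_H\big(g(X_{t+1})-Qg(X_t)\mid\cF_t\big)\big|\le\frac2{cn}\sum_f b_x(f),
\]
where the sum is over the edges at $X_t$ that are used by $H$ or by one of $e_0,\dots,e_{t-1}$. Let $f_r$ be the edge of $e_r$. We apply \eqref{visits} to both ends of $f_r$ from time $r+1$, and to both ends of each edge of $H$ from time $1$. The expectation of the sum in \eqref{tele} is then at most, in absolute value,
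\begin{equation}\label{drift}
\frac Cn\bigg(R\sum_{r\ge0}z^r\,\E_H\big(b_x(f_r)\one\{r+1<\sigma\}\big)+\sum_{f\text{ in }H}b_x(f)\Big(\one\{y\in f\}+\frac1{sn}\Big)\bigg).
\end{equation}

Keep $x$ fixed, and sum \eqref{drift} over the lanes $e\notin H$ leaving $x$, giving each the weight $1/(\beta d_x)$. By Lemma~\ref{l:grad}, the weighted sum of $b_x(f_0)$ is at most $C$. For $r\ge1$, the weighted probability that $r$ is active and $f_r$ is a given edge is at most $C/n^2$. This follows from \eqref{point} used twice when $r\ge2$, and from \eqref{point} and the averaging over $y$ when $r=1$. So the $r$th term contributes at most $Cz^r/n$, and the whole sum over $r$ contributes at most $CR$. The weighted sum of $\one\{y\in f\}$ is at most $2/d_x\le C/(sn)$. Summing now over $x$, we obtain
\begin{equation}\label{return}
\sum_{e\notin H}\frac{|\E_HV(e)-g_x(y)|}{\beta d_x}\le CR^2+\frac C{sn^2}\sum_{f\text{ in }H}\sum_xb_x(f)\le C\Big(R^2+\frac{\omega_s(H)}s\Big).
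\end{equation}

Finally, the sum of $g_x(y)/(\beta d_x)$ over all lanes is $\sum_x(Qg_x)(x)=D(s)$. By \eqref{green}, each lane of $H$ contributes at most $C/(sn^2)$ to it, so these lanes contribute at most $C\omega_s(H)/s$ in total. Together with \eqref{close} and \eqref{return}, this gives \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mean}]
Let $Y(s)=\sum_\gamma(1-s)^{|\gamma|}$, so that $\E Y(s)=\int_s^1\Phi_\emptyset(t)\,dt$. Integrating \eqref{key} gives
\[
\beta\,\E Y(n^{-2})=L(n^{-2})+O(1).
\]
The face lengths sum to $2m\le n^2$, so $0\le F-Y(n^{-2})\le1$. Moreover, \eqref{D} gives $2\ln n-1\le L(n^{-2})\le(2/c)\ln n$. In particular,
\begin{equation}\label{logbound}
\E F\le C\ln n,
\end{equation}
whether or not $G$ is connected.

Now let $G$ be connected. The matrix-tree theorem gives $\prod_{i\ge2}(1-\lambda_i)=2m\tau(G)/\prod_vd_v$, that is,
\begin{equation}\label{spec}
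\Lambda=\ln(2m)-\sum_{i\ge2}\ln(1-\lambda_i).
\end{equation}
Hence
\[
\Lambda-L(n^{-2})=\ln\frac{2m}{n^2}+\sum_{i\ge2}\ln\Big(1+\frac{\lambda_i}{n^2(1-\lambda_i)}\Big).
\]
The terms with $\lambda_i\le1/2$ contribute $O(1/n)$ in total. There are at most $4\tr Q^2\le4/c$ others. The diameter of $G$ is at most $3/c$, and $1-\lambda_2\ge1/(2m\operatorname{diam}G)$ by \cite[Lemma~1.9]{Ch}. So each of the other terms is $O(1)$. Thus $\Lambda=L(n^{-2})+O(1)$, and the theorem follows.
\end{proof}

For later use, note that each face with $T/2<|\gamma|\le T$ contributes at least $T/(2\mathrm e)$ to the sum defining $\Phi_\emptyset(1/T)$. By \eqref{crude}, $\Phi_\emptyset(1/T)\le CT$. Therefore
\begin{equation}\label{dyadic}
\E\,\#\{\gamma:T/2<|\gamma|\le T\}\le C\qquad(2\le T\le n^2).
\end{equation}

\section{High factorial moments}\label{s:high}

We now let $G$ run through any sequence of connected graphs with $n\to\infty$ and minimum degree at least $cn$. Implicit constants in this section may also depend on the numbers $a_i$ below.

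\begin{theorem}\label{t:clt}
Fix $0=a_0<a_1<\dots<a_r=2$. For $1\le i\le r$ let $F_i$ be the number of faces with length in $(n^{a_{i-1}},n^{a_i}]$, and let
\[
\mu_i=\frac1\beta\sum_{n^{a_{i-1}}<t\le n^{a_i}}\frac{\tr Q^t}t .
\]
Then $\mu_i=\Theta(\ln n)$ and
\[
\Big(\frac{F_i-\mu_i}{\sqrt{\mu_i}}\Big)_{1\le i\le r}\stackrel d\to N(\mathbf 0,\mathbf I).
\]
Moreover,
\[
\frac{F-\Lambda/\beta}{\sqrt{\Lambda/\beta}}\stackrel d\to N(0,1).
\]
\end{theorem}

We use the following criterion. It is the case of \cite[Theorem~3]{HW} in which the covariance matrix is the diagonal matrix of the means. The other hypotheses there hold because $[\theta]_k=\Theta(\theta^k)$ for $k=O(\sqrt\theta)$. See also \cite[Theorem~A.1]{BHJ}.

\begin{theorem}[Hitczenko and Wormald]\label{t:hw}
Let $Z_{n,1},\dots,Z_{n,r}$ be non-negative integer-valued random variables with means $\theta_{n,i}\to\infty$. Suppose that, for every fixed $A$,
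\[
\E\prod_{i=1}^r[Z_{n,i}]_{k_i}\sim\prod_{i=1}^r\theta_{n,i}^{k_i}
\]
uniformly for $0\le k_i\le A\sqrt{\theta_{n,i}}$. Then the vector with entries $(Z_{n,i}-\theta_{n,i})/\sqrt{\theta_{n,i}}$ converges in distribution to $N(\mathbf 0,\mathbf I)$.
\end{theorem}

We apply it to counts in which the cutoffs on length are smoothed. Given the embedding, assign to the faces independent marks $U(\gamma)\in[0,1]$ with $\P(U(\gamma)>s)=(1-s)^{|\gamma|}$. Put
\[
s_i=n^{-a_i}\quad(0\le i<r),\qquad s_r=n^{-2}\ln^6n.
\]
A face has \emph{type} $i$ if $s_i<U(\gamma)\le s_{i-1}$. This happens with probability
\[
\psi_i(\gamma)=\int_{s_i}^{s_{i-1}}|\gamma|(1-s)^{|\gamma|-1}\,ds .
\]
A face is \emph{regular} if it has at most $n/\ln^2n$ corners at each vertex. Let $Z_i$ be the number of regular faces of type $i$, and put $\nu_i=(L(s_i)-L(s_{i-1}))/\beta$. By \eqref{D}, $\nu_i=\Theta(\ln n)$.

\begin{lemma}\label{l:moments}
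Uniformly for vectors $\bk$ of non-negative integers with $|\bk|:=\sum_ik_i\le\ln n$,
\[
\E\prod_{i=1}^r[Z_i]_{k_i}=\exp\Big(O\Big(\frac{|\bk|}{\ln n}\Big)\Big)\prod_{i=1}^r\nu_i^{k_i}.
\]
\end{lemma}

\begin{proof}
Let $\omega(f)=\int_{s_r}^1\omega_s(f)\,ds/s$. For a face or a family of faces, let $\omega$ denote the total weight of the edges it uses. By \eqref{mass}, $\sum_f\omega(f)\le C\ln n$. We need two estimates that hold for every light $H$.

First, take $T=n^2/\ln^3n$ and $K=n/\ln^2n-1$ in \eqref{load}. A union bound over the lanes shows that the expected number of irregular faces outside $H$ of length at most $T$ is $o(1)$. A longer face has $U(\gamma)>s_r$ with probability at most $\exp(-\ln^3n)$. Hence
\begin{equation}\label{irreg}
\E_H\,\#\{\gamma\notin H:\gamma\text{ is irregular and }U(\gamma)>s_r\}=o(1),
\end{equation}
uniformly in $H$. Integrating \eqref{key} from $s_i$ to $s_{i-1}$ now gives
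\begin{equation}\label{next}
\E_H\sum_{\gamma\notin H,\ \gamma\text{ regular}}\psi_i(\gamma)=\nu_i+O\big(1+\omega(H)\big).
\end{equation}

Second, an edge carries at most four lanes, and $\psi_i(\gamma)\le(1-s_r)^{|\gamma|-1}$. So \eqref{crude} gives
\begin{equation}\label{cost}
\E_H\sum_{\gamma\notin H}\psi_i(\gamma)\omega(\gamma)\le\frac C{s_rn^2}\sum_f\omega(f)\le\frac C{\ln^5n}.
\end{equation}

Denote the factorial moment in the lemma by $M(\bk)$, and let $\bu_i$ be the $i$th unit vector. Since a face has at most one type,
\[
M(\bk)=\sum_HW(H).
\]
Here $H$ ranges over ordered lists of $|\bk|$ distinct possible regular faces, with $k_i$ positions reserved for type $i$. The weight $W(H)$ is the probability that all members of $H$ are faces, multiplied by the appropriate factor $\psi_i(\gamma)$ for each member $\gamma$. As $|\bk|\le\ln n$, every such $H$ has at most $n/\ln n$ corners at each vertex, and so is light.

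To compute $M(\bk+\bu_i)$, sum over the additional face last. By \eqref{next},
\[
|M(\bk+\bu_i)-\nu_iM(\bk)|\le O(1)\Big(M(\bk)+\sum_HW(H)\sum_{\gamma\in H}\omega(\gamma)\Big).
\]
In the double sum, fix the position of $\gamma$ in the list, and suppose that it has type $j$. Sum over the face in that position last, conditioning on the others. By \eqref{cost}, this position contributes at most $CM(\bk-\bu_j)/\ln^5n$. Thus, for a constant $B$,
\begin{equation}\label{rec}
|M(\bk+\bu_i)-\nu_iM(\bk)|\le B\Big(M(\bk)+\frac1{\ln^5n}\sum_{j:\,k_j>0}k_jM(\bk-\bu_j)\Big).
\end{equation}

We claim that the left side of \eqref{rec} is at most $2BM(\bk)$ whenever $|\bk|\le\ln n$. This is clear for $\bk=\mathbf 0$. If it holds for all smaller values of $|\bk|$, then
\[
M(\bk)\ge(\nu_j-2B)M(\bk-\bu_j)\ge M(\bk-\bu_j)
\]
for each $j$ with $k_j>0$, and \eqref{rec} gives the claim for $\bk$. Hence $M(\bk+\bu_i)=\nu_i(1+O(1/\ln n))M(\bk)$. The lemma follows from $M(\mathbf 0)=1$.
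\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:clt}]
Lemma~\ref{l:moments} gives $\E Z_i=\nu_i+O(1)$. It also gives $\E\prod_i[Z_i]_{k_i}\sim\prod_i(\E Z_i)^{k_i}$ uniformly for $|\bk|=O(\sqrt{\ln n})$. By Theorem~\ref{t:hw}, the variables $(Z_i-\nu_i)/\sqrt{\nu_i}$ converge jointly to independent standard normals.

To remove the smoothing, observe that
\begin{equation}\label{cut}
\big|(1-s)^t-\one\{t\le1/s\}\big|\le\min\big(st,1/(st)\big).
\end{equation}
Sum this over dyadic ranges of lengths, using \eqref{dyadic}. It shows that the expected number of faces satisfying exactly one of $U(\gamma)>s$ and $|\gamma|\le1/s$ is $O(1)$. By \eqref{dyadic} again, the expected number of faces longer than $1/s_r$ is $O(\ln\ln n)$. With \eqref{irreg}, this gives $\E|Z_i-F_i|=O(\ln\ln n)$.

In the same way, \eqref{cut} and $0\le\tr Q^t\le1/c$ give
\[
\mu_i=\nu_i+O(\ln\ln n),\qquad \beta\sum_i\mu_i=L(n^{-2})+O(1)=\Lambda+O(1).
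\]
All these errors are $o(\sqrt{\ln n})$, which proves the joint limit. Its case $r=1$ is the limit law for $F$.
\end{proof}

\section{Two applications}\label{s:app}

In this section $\beta=1$. Both applications come from exposing one vertex last. Fix a vertex $v$ of degree $d$. Deleting $v$ leaves a uniformly random embedding of $G-v$. Given that embedding, the edges to $v$ are inserted in independent uniform corners, one at each neighbour of $v$. Call these corners \emph{occupied}.

Let $\rho$ be the permutation of the neighbours of $v$ that takes each occupied corner to the next one along its face of $G-v$. The cyclic ordering $\pi$ at $v$ is a uniform $d$-cycle, independent of the orderings at the other vertices. Writing $\cyc$ for the number of cycles, we have
\begin{equation}\label{split}
F=F_0+\cyc(\pi\rho),
\end{equation}
where $F_0$ counts the faces of $G-v$ with no occupied corner. Also $\cyc(\rho)$ is at most the number of faces of $G-v$. By \eqref{logbound} for $G-v$ and Markov's inequality,
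\begin{equation}\label{few}
\P\big(\cyc(\rho)>d^{1/4}\big)=O(n^{-1/4}\ln n).
\end{equation}

\begin{lemma}\label{l:product}
Let $\pi$ be a uniform $d$-cycle and let $\rho\in S_d$ be fixed. Then $\E\cyc(\pi\rho)\le\ln d+2$. Suppose further that $\cyc(\rho)\le d^{1/4}$. Then
\[
\E\cyc(\pi\rho)=\ln d+\euler+o(1)
\]
uniformly in $\rho$, and $\cyc(\pi\rho)$ is within total variation distance $O(d^{-1/4})$ of the number of cycles of a uniform element of the coset $\pi\rho A_d$.
\end{lemma}

\begin{proof}
Trace the cycles of $\pi\rho$ one after another. When $j\le d-2$ values of $\pi$ are known, the next value closes a cycle with probability at most $1/(d-j-1)$. The last value closes one more cycle. This gives the first bound.

A uniform conjugate of $\pi\rho$ has density $\sum_\chi\chi(\pi)\chi(\rho)\chi(\cdot)/\chi(1)$ with respect to the uniform measure on $S_d$, where the sum is over the irreducible characters. Only the hook characters $\chi_0,\dots,\chi_{d-1}$ are non-zero on $\pi$. They satisfy $\chi_j(\pi)=(-1)^j$ and $\chi_j(1)=\binom{d-1}j$. The terms $j=0$ and $j=d-1$ form the density of the uniform measure on the coset. By orthogonality, the rest has squared $L^2$ norm
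\begin{equation}\label{l2}
\sum_{j=1}^{d-2}\chi_j(\rho)^2\binom{d-1}j^{-2}.
\end{equation}

Let the cycles of $\rho$ have lengths $l_1,\dots,l_q$. Since $\chi_j$ is the $j$th exterior power of the standard character,
\[
\sum_j\chi_j(\rho)t^j=\frac{1-(-t)^{l_1}}{1+t}\prod_{i=2}^q\big(1-(-t)^{l_i}\big).
\]
Hence $|\chi_j(\rho)|\le\min(q^j,2^q)$. The terms of \eqref{l2} are unchanged when $j$ is replaced by $d-1-j$. For $j\le\sqrt d$ the $j$th term is at most $(qj/(d-1))^{2j}\le(2d^{-1/4})^{2j}$. For $\sqrt d<j\le(d-1)/2$ it is at most $4^{q-\sqrt d}$. So \eqref{l2} is $O(d^{-1/2})$.

By the Cauchy--Schwarz inequality, the total variation distance is $O(d^{-1/4})$ and the two means differ by $O(d^{-1/4}\ln d)$. On either coset of $A_d$ the mean number of cycles is $\sum_{i\le d}1/i\pm1/(d(d-1))$, which completes the proof.
\end{proof}

\subsection{The genus distribution}
An embedding with $j$ faces has genus $(m-n+2-j)/2$. The next result therefore gives the asymptotic number of embeddings of $G$ in each surface whose genus is within $O(\sqrt{\ln n})$ of the mean.

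\begin{theorem}\label{t:llt}
Let $G$ be connected. Uniformly for $j\equiv m-n\pmod2$, the number of choices of cyclic orderings that give $j$ faces is
\[
\sqrt{\frac2{\pi\Lambda}}\,\Big(\exp\Big(-\frac{(j-\Lambda)^2}{2\Lambda}\Big)+o(1)\Big)\prod_v(d_v-1)!\,.
\]
\end{theorem}

\begin{proof}
The number $J$ of cycles of a uniform element of $S_d$ is a sum of independent Bernoulli variables, with total variance $\ln d+O(1)$. Hence $|\E\exp(\mathrm itJ)|\le\exp(-(\ln d-O(1))(1-\cos t))$. Fourier inversion gives
\[
\sup_i|\P(J=i)-\P(J=i+2)|=O(1/\ln d).
\]
On a coset of $A_d$, the probability of having $i$ cycles is $2\P(J=i)$ for $i$ of the appropriate parity. Condition on the orderings at all vertices other than $v$, and use \eqref{split}, \eqref{few} and Lemma~\ref{l:product}. We obtain
\[
\sup_j|\P(F=j)-\P(F=j+2)|=O(1/\Lambda).
\]

Fix $\eta>0$. Then $\P(F=j)$ differs by $O(\eta/\sqrt\Lambda)$ from the average of $\P(F=j+2i)$ over $0\le i<\eta\sqrt\Lambda$. Since $F\equiv m-n\pmod2$ always, Theorem~\ref{t:clt} shows that this average is
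\[
\sqrt{\frac2{\pi\Lambda}}\,\Big(\exp\Big(-\frac{(j-\Lambda)^2}{2\Lambda}\Big)+O(\eta)+o(1)\Big),
\]
uniformly in $j$. Now let $\eta\to0$.
\end{proof}

\subsection{The complete graph}
Here the bounded error in Theorem~\ref{t:mean} can be evaluated.

\begin{theorem}\label{t:complete}
For $K_n$,
\[
\E F=2\ln n+\euler-\tfrac32+o(1).
\]
Equivalently, the average genus of $K_n$ is $\frac14(n^2-3n+7)-\ln n-\frac12\euler+o(1)$.
\end{theorem}

\begin{proof}
By \eqref{split}, \eqref{few} and Lemma~\ref{l:product}, $\E F=\E F_0+\ln n+\euler+o(1)$. In the rest of the proof, faces and the functions $Y$ and $L$ refer to $K_{n-1}$, and $s=1/(n-2)$.

A face $\gamma$ with $l_u$ corners at each vertex $u$ has no occupied corner with probability $\prod_u(1-l_us)$, and
\[
0\le(1-s)^{|\gamma|}-\prod_u(1-l_us)\le s^2|\gamma|\max_ul_u .
\]
Apply \eqref{load} with $T=n\ln^2n$ and $K=\sqrt n$. With probability at least $1-n^32^{-\sqrt n}$, the right side is $O(n^{-1/2}\ln^2n)$ for all faces of length at most $T$. For longer faces, $(1-s)^{|\gamma|}\le\exp(-\ln^2n)$. In view of \eqref{logbound}, it follows that $\E F_0=\E Y(s)+o(1)$.

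No face has length less than $3$. Fix $t\ge3$. Each of the $(1+o(1))n^t/t$ directed cycles of length $t$ is a face with probability $(n-3)^{-t}$. There are $O(n^{t-1})$ closed walks of length $t$ with a repeated vertex, and each is a face with probability $O(n^{-t})$. So the expected number of faces of length $t$ tends to $1/t$. Using \eqref{dyadic} to control the tail, for fixed $\eta\in(0,1)$ we get
\[
\E Y(\eta)\to\sum_{t\ge3}\frac{(1-\eta)^t}t=-\ln\eta-(1-\eta)-\frac{(1-\eta)^2}2 .
\]

All eigenvalues of $Q$ other than $\lambda_1$ equal $-1/(n-2)$. Hence $L(a)=-\ln a-(1-a)+O(1/n)$ uniformly for $0<a\le1$. Integrating \eqref{key} from $s$ to $\eta$ gives
\[
\E Y(s)-\E Y(\eta)=L(s)-L(\eta)+O(\eta+1/n).
\]
Thus $\E Y(s)=\ln n-\frac32+O(\eta)+o(1)$, and we let $\eta\to0$.
\end{proof}

\subsection{Remarks on the results}
We have $\sum_{i\ge2}\lambda_i=-1$ and $\sum_i\lambda_i^2\le1/c$. So \eqref{spec} shows that $\Lambda=2\ln n+O(1)$ whenever $\lambda_2$ is bounded away from $1$. This covers balanced complete bipartite graphs and, with high probability, the binomial random graph with fixed edge probability.

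Bottlenecks increase the number of faces. Join $k$ disjoint cliques of order $n/k$ into a path by single edges, with $k$ fixed. Then $\tau$ is the product of the values for the cliques, and $\Lambda=2k\ln n+O(1)$. Thus both bounds on $\Lambda$ in Theorem~\ref{t:mean} are essentially attained.

Density enters through \eqref{point} and Lemma~\ref{l:grad}, and we have proved nothing for minimum degree $o(n)$. In particular, we do not settle the estimate $\E F\sim\ln(pn^2)$ proposed in \cite{CHMMS} for binomial random graphs when $p\to0$. Finally, Theorem~\ref{t:llt} concerns typical surfaces only, and does not give the asymptotic number of embeddings of minimum or maximum genus.

\end{document}
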